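# The $A_p$–$A_\infty$ inequality by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lacey's $A_p$–$A_\infty$ inequality for maximally truncated singular integrals, in the general two-weight form due to Hytönen and Lacey. The weighted part of the proof consists of one layer-cake integral and a summation by parts. The two $A_\infty$ terms of the inequality come from the two terms of the product rule. We use no two-weight testing theorem, no principal cubes, and no sorting of cubes by their $A_p$ ratio. The only results quoted are the classical maximal inequalities and the unweighted weak $(1,1)$ bound for the operator.

## 1. Introduction

### The theorem

A weight is a locally integrable function on $\mathbb R^d$ that is positive almost everywhere. Cubes have sides parallel to the axes and are half-open unless stated otherwise. We write $w(Q)=\int_Q w$ and $\langle h\rangle_Q=|Q|^{-1}\int_Q h$. Let $M$ be the uncentred Hardy–Littlewood maximal operator over open cubes. For $1<p<\infty$, $p'=p/(p-1)$, and weights $w,\sigma$, put
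$$
A=\sup_Q\,\langle w\rangle_Q^{1/p}\langle\sigma\rangle_Q^{1/p'},\qquad
[w]_\infty=\sup_Q\frac1{w(Q)}\int_Q M(w1_Q).
$$
Using the centred maximal operator, as in [La1], changes $[w]_\infty$ by a factor of at most $2^d$.

Let $K$ be a kernel satisfying
$$
|K(x,y)|\le \frac{C}{|x-y|^{d}},\qquad
|K(x,y)-K(z,y)|\le \omega\Big(\frac{|x-z|}{|z-y|}\Big)\frac1{|z-y|^{d}}
\quad\text{if } |x-z|\le\tfrac12|z-y|. \tag{1}
$$
Here $\omega$ is nondecreasing and $\sum_{j\ge0}\omega(2^{-j})<\infty$. The maximal truncation is
$$
T_\natural h(x)=\sup_{0<\varepsilon<\delta<\infty}\Big|\int_{\varepsilon<|x-y|<\delta}K(x,y)h(y)\,dy\Big|.
$$
We assume the unweighted bound
$$
|\{T_\natural h>t\}|\le C\|h\|_{L^1}/t\qquad(t>0). \tag{2}
$$

It is classical that (2) holds for every $L^2$-bounded Calderón–Zygmund operator with a standard kernel [D, Chapter 5]. It also holds for every convolution kernel with $|K(y)|\le C|y|^{-d}$, $|\nabla K(y)|\le C|y|^{-d-1}$ and zero integral over each annulus centred at the origin [G, §§5.3–5.4]. This last class contains all the operators of [La1]: the Hilbert and Riesz transforms, the Beurling transform and its powers, and the operators with odd $C^2$ Calderón–Zygmund kernels on the line.

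**Theorem.** *Assume (1) and (2). Let $1<p<\infty$, and let $w,\sigma$ be weights for which $A$, $[w]_\infty$ and $[\sigma]_\infty$ are finite. Then for all $f\in L^p(\sigma)$,*
$$
\|T_\natural(f\sigma)\|_{L^p(w)}\lesssim A\big([\sigma]_\infty^{1/p}+[w]_\infty^{1/p'}\big)\|f\|_{L^p(\sigma)}. \tag{3}
$$
*The implied constant depends only on $d$, $p$ and the constants in (1) and (2).*

For $w\in A_p$, take $\sigma=w^{1-p'}$ and $h=f\sigma$. Then $A=[w]_{A_p}^{1/p}$ and $\|f\|_{L^p(\sigma)}=\|h\|_{L^p(w)}$. So (3) contains the main theorem of [La1]:
$$
\|T_\natural h\|_{L^p(w)}\le C_{T,p}\,[w]_{A_p}^{1/p}\max\big\{[w]_\infty^{1/p'},\,[w^{1-p'}]_\infty^{1/p}\big\}\,\|h\|_{L^p(w)}.
$$

### Earlier proofs

Hytönen and Pérez [HP] proved the inequality for $p=2$ without truncations. Lacey [La1] proved it for all $p$ and the operators listed above. Hytönen and Lacey [HLa] extended it to all Calderón–Zygmund operators.

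The Haar shifts used in those papers have since been replaced by sparse domination, which has short proofs by Lacey [La2], Lerner [Le] and Lerner–Ombrosi [LO]. What remains is a weighted estimate for sparse forms, Proposition 2 below. The simplest earlier proof of it that I know has two steps.

1. The two-weight theorem of Lacey, Sawyer and Uriarte-Tuero [LSU] reduces the estimate to testing conditions in $L^p(w)$ and $L^{p'}(\sigma)$. Its short proof in [Hy, §6] uses two interacting families of principal cubes.
2. The testing conditions are verified by expanding the $p$-th power of a sum over cubes and applying Kolmogorov's inequality. Hytönen [Hy, §5] expands into iterated sums. Hytönen and Li [HLi] use instead a norm equivalence of Cascante, Ortega and Verbitsky.

Hytönen remarked in [Hy, §1] that a testing theorem seemed necessary for the mixed bound. Lacey and Li [LL] avoid quoting it, but they use the two families of principal cubes, sort the cubes by their $A_p$ ratio, and quote a testing estimate from [HLa]. The recent extensions by Gonçalves and Lorist [GL] and by Wu and Xie [WX] also proceed through testing.

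### What is new

The theorem is known. The contribution of this paper is the proof in Section 2, which to my knowledge is new. It replaces both steps above by two elementary facts:

- the scalar bound $\sum_{Q\subset R}\sigma(Q)w(Q)/|Q|\lesssim A\,\sigma(R)^{1/p}w(R)^{1/p'}$ for sparse families, which involves no $A_\infty$ constant;
- the product rule $\Delta(FG)\le F\,\Delta G+G\,\Delta F$, applied to running maxima of weighted averages.

The sparse family is never decomposed, and no $L^p$ testing norm is estimated.

Both facts have antecedents. For families on which the $A_p$ ratio is essentially constant, the scalar bound follows from Kolmogorov's inequality, as in [Hy, §5] and [LL, §2]. Lemma 1 proves it directly without that restriction. Hänninen [Hä, Theorem 1.5] showed, using principal cubes, that scalar bounds of this form control positive dyadic operators under $A_\infty$ hypotheses. Here the product rule does that work.

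Sections 3 and 4 give the reduction to sparse forms in full, so that the proof is self-contained. The ideas in those two sections are known and are credited there.

## 2. The weighted estimate

A family of cubes is *nested* if any two members are disjoint or one contains the other. It is *$\eta$-sparse* if its members $Q$ have pairwise disjoint subsets $E_Q\subset Q$ with $|E_Q|\ge\eta|Q|$.

In this section $\mathcal S$ is a finite, nested, $\eta$-sparse family. The letters $Q,R$ range over $\mathcal S$, and $\subset$ allows equality. Implied constants depend only on $p$ and $\eta$.

For a weight $\mu$ and $f\ge0$, put
$$
\langle f\rangle_Q^\mu=\frac1{\mu(Q)}\int_Qf\mu,\qquad M^\mu_{\mathcal S}f=\max_Q\,\langle f\rangle^\mu_Q1_Q .
$$
We omit $\mu$ when $\mu=1$. Since $\mathcal S$ is nested, the dyadic maximal inequalities hold:
$$
\mu(\{M^\mu_{\mathcal S}f>t\})\le \|f\|_{L^1(\mu)}/t,\qquad
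\|M^\mu_{\mathcal S}f\|_{L^p(\mu)}\le p'\|f\|_{L^p(\mu)}. \tag{4}
$$

Set $\lambda_Q=|Q|\langle\sigma\rangle_Q\langle w\rangle_Q$.

**Lemma 1.** *For every $R\in\mathcal S$,*
$$
\sum_{Q\subset R}\lambda_Q\lesssim A\,\sigma(R)^{1/p}w(R)^{1/p'}.
$$

*Proof.* The claim is symmetric under $(\sigma,p)\leftrightarrow(w,p')$, so assume $p\le2$. Both sides, with $A$ included, are homogeneous of degree one in $\sigma$ and in $w$. So we may also assume $\sigma(R)=w(R)=1$. Then $m=M_{\mathcal S}((\sigma+w)1_R)$ satisfies $|\{m>t\}|\le 2/t$.

On a cube $Q\subset R$, both $\langle\sigma\rangle_Q$ and $\langle w\rangle_Q$ are at most $m$. The definition of $A$ also gives $\langle\sigma\rangle_Q\langle w\rangle_Q\le A^p\langle\sigma\rangle_Q^{2-p}$. Hence
$$
\langle\sigma\rangle_Q\langle w\rangle_Q\le\varphi(m)\ \text{ on }Q,\qquad\text{where }\varphi(t)=\min\{t^2,\,A^pt^{2-p}\}.
$$
Integrating over the disjoint sets $E_Q$, we get
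$$
\eta\sum_{Q\subset R}\lambda_Q\le\int\varphi(m)\,dx\le\int_0^\infty\varphi'(t)\,\frac2t\,dt
=4A+2(2-p)A^p\int_A^\infty\frac{dt}{t^{p}}=2p'A. \qquad\square
$$

**Proposition 2.** *For nonnegative $f\in L^p(\sigma)$ and $g\in L^{p'}(w)$,*
$$
\sum_Q|Q|\langle f\sigma\rangle_Q\langle gw\rangle_Q\lesssim A\big([\sigma]_\infty^{1/p}+[w]_\infty^{1/p'}\big)\|f\|_{L^p(\sigma)}\|g\|_{L^{p'}(w)}.
$$

*Proof.* Normalize both norms to be $1$. Let $\widehat Q$ be the smallest member of $\mathcal S$ strictly containing $Q$. For a sequence $(a_Q)$ put $\Delta a_Q=a_Q-a_{\widehat Q}$, with $a_{\widehat Q}=0$ when $Q$ is maximal. Since $a_Q=\sum_{R\supset Q}\Delta a_R$, we have the summation by parts formula
$$
\sum_Qa_Qc_Q=\sum_R\Delta a_R\sum_{Q\subset R}c_Q. \tag{5}
$$
Define the running maxima
$$
F_Q=\max_{R\supset Q}\,\langle f\rangle_R^\sigma,\qquad G_Q=\max_{R\supset Q}\,\langle g\rangle_R^w .
$$
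Their increments are nonnegative, so
$$
0\le\Delta(FG)_R=F_R\,\Delta G_R+G_{\widehat R}\,\Delta F_R\le F_R\,\Delta G_R+G_R\,\Delta F_R .
$$
The sum to be estimated equals $\sum_Q\langle f\rangle^\sigma_Q\langle g\rangle^w_Q\lambda_Q$. By (5) and Lemma 1, it is at most
$$
\sum_QF_QG_Q\lambda_Q=\sum_R\Delta(FG)_R\sum_{Q\subset R}\lambda_Q
\lesssim A\sum_R\big(F_R\,\Delta G_R+G_R\,\Delta F_R\big)\,\sigma(R)^{1/p}w(R)^{1/p'}. \tag{6}
$$

We claim that
$$
\sum_R(\Delta F_R)^p\sigma(R)\lesssim1,\qquad \sum_RF_R^p\,\sigma(R)\lesssim[\sigma]_\infty, \tag{7}
$$
and likewise with $(G,w,p')$ in place of $(F,\sigma,p)$. Given this, Hölder's inequality bounds the two terms in (6) by constant multiples of $A[\sigma]_\infty^{1/p}$ and $A[w]_\infty^{1/p'}$ respectively, which proves the proposition.

To prove (7), note that $\sum_R\Delta(F^p)_R1_R$ telescopes to $(M^\sigma_{\mathcal S}f)^p$. So (4) gives
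$$
\sum_R\Delta(F^p)_R\,\sigma(R)\le(p')^p. \tag{8}
$$
The first bound in (7) follows, because $(a-b)^p\le a^p-b^p$ for $a\ge b\ge0$.

The second bound is the usual Carleson embedding. By sparseness,
$$
\eta\sum_{Q\subset R}\sigma(Q)\le\sum_{Q\subset R}|E_Q|\langle\sigma\rangle_Q\le\int_RM(\sigma1_R)\le[\sigma]_\infty\,\sigma(R).
$$
Insert this in (5) with $a_Q=F_Q^p$ and $c_Q=\sigma(Q)$, and apply (8). The proof for $G$ is identical. $\square$

## 3. Sparse domination

We use the recursion of [La2] and [Le]. Its inductive step is the localization argument from the good-$\lambda$ inequality of Coifman and Fefferman [CF]. As usual, $3P$ is the cube concentric with $P$ with three times its side length.

**Lemma 3.** *There is a constant $C_1$, depending only on $d$ and the constants in (1), such that for all $h\in L^1$, all cubes $P$, and all $x\in P$ and $z\in3P$,*
$$
T_\natural(h1_{(3P)^c})(x)\le T_\natural h(z)+C_1Mh(z).
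$$

*Proof.* Let $\ell$ be the side length of $P$. Put $\rho=4\sqrt d\,\ell$ and $B=\{y:|y-z|\le\rho\}$. Then $3P\subset B$ and $|x-z|\le\rho/2$. Fix $0<\varepsilon<\delta$, put $k(u,y)=K(u,y)1_{\{\varepsilon<|u-y|<\delta\}}$, and write
$$
\int_{(3P)^c}k(x,\cdot)h=\int_{B^c}k(z,\cdot)h+\int_{B\setminus3P}k(x,\cdot)h+\int_{B^c}\big(k(x,\cdot)-k(z,\cdot)\big)h .
$$
The first term is an integral over $\max(\varepsilon,\rho)<|z-y|<\delta$, so its modulus is at most $T_\natural h(z)$. In the second term $|x-y|\ge\ell$, so its modulus is $\lesssim\ell^{-d}\int_B|h|\lesssim Mh(z)$.

In the third term, $|x-y|$ and $|z-y|$ are within a factor $2$ of each other. If exactly one of them lies in $(\varepsilon,\delta)$, then both lie in $[t/2,2t]$ for $t=\varepsilon$ or $t=\delta$. So (1) gives
$$
|k(x,y)-k(z,y)|\lesssim\frac{\omega(\rho/|z-y|)}{|z-y|^d}+\sum_{t\in\{\varepsilon,\delta\}}t^{-d}1_{\{|z-y|\le2t\}}\qquad(y\notin B).
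$$
Integrate against $|h|$, splitting the first summand over the annuli $2^j\rho<|z-y|\le2^{j+1}\rho$. The result is $\lesssim\big(1+\sum_{j\ge0}\omega(2^{-j})\big)Mh(z)$. $\square$

**Proposition 4.** *For every $h\in L^1_{\rm loc}$ and every cube $Q_0$, there is a $\frac12$-sparse family $\mathcal F$ of dyadic subcubes of $Q_0$ such that*
$$
T_\natural(h1_{3Q_0})\lesssim\sum_{Q\in\mathcal F}\langle|h|\rangle_{3Q}1_Q\qquad\text{a.e. on }Q_0 .
$$

*Proof.* For a cube $Q$, write $h_Q=h1_{3Q}$ and
$$
\Omega_Q=\{T_\natural h_Q+C_1Mh_Q>C_2\langle|h|\rangle_{3Q}\}.
$$
By (2) and the weak $(1,1)$ bound for $M$, we can fix $C_2$, independent of $h$ and $Q$, so that $|\Omega_Q|\le\frac12|Q|$.

Each truncated integral of $h_Q$ is continuous, by (1) and dominated convergence. Thus $T_\natural h_Q$ is lower semicontinuous, as is $Mh_Q$, and $\Omega_Q$ is open. It follows that $Q\cap\Omega_Q$ is the disjoint union of the maximal dyadic subcubes $P$ of $Q$ contained in $\Omega_Q$. Call these the children of $Q$. None of them equals $Q$.

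By maximality, the dyadic parent of a child $P$ contains a point $z\notin\Omega_Q$, and this point lies in $3P$. Since $h_Q=h_P+h_Q1_{(3P)^c}$, Lemma 3 gives
$$
T_\natural h_Q\le T_\natural h_P+C_2\langle|h|\rangle_{3Q}\quad\text{on }P.
$$
On $Q\setminus\Omega_Q$ we have $T_\natural h_Q\le C_2\langle|h|\rangle_{3Q}$ by definition. Therefore
$$
1_Q\,T_\natural h_Q\le C_2\langle|h|\rangle_{3Q}1_Q+\sum_{P\text{ child of }Q}1_P\,T_\natural h_P .
$$

Iterate this inequality starting from $Q_0$, and let $\mathcal F$ consist of $Q_0$ and all its descendants. The $n$-th generation has total measure at most $2^{-n}|Q_0|$, so the iteration terminates at almost every point. The sets $E_Q=Q\setminus\Omega_Q$ show that $\mathcal F$ is $\frac12$-sparse. $\square$

## 4. Proof of the theorem

Let $f\in L^p(\sigma)$. By Hölder's inequality, $f\sigma$ is locally integrable. Fix a cube $Q_0$ and take $\mathcal F$ from Proposition 4 with $h=f\sigma$. The family $\{3Q:Q\in\mathcal F\}$ is $\frac1{2\cdot3^d}$-sparse, with the same sets $E_Q$.

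This family splits into $3^d$ nested families. That is the three lattice lemma of [LN], whose proof we recall. Choose coordinates in which $Q_0=[0,1)^d$. Each $3Q$ then has the form $2^{-k}(n+[0,3)^d)$ with $k\ge0$ and $n\in\mathbb Z^d$. Give every cube of this form the colour $2^kn \bmod 3$, an element of $(\mathbb Z/3\mathbb Z)^d$. For fixed $k$, the cubes of one colour tile $\mathbb R^d$. Bisecting a cube replaces $(k,n)$ by $(k+1,2n+3e)$ with $e\in\{0,1\}^d$, and this preserves the colour because $4\equiv1 \pmod 3$. So each colour class is nested.

Now let $g\ge0$ with $\|g\|_{L^{p'}(w)}=1$. Use Proposition 4, and then apply Proposition 2 to all finite subfamilies of each colour class. This gives
$$
\int_{Q_0}T_\natural(f\sigma1_{3Q_0})\,gw
\lesssim\sum_{Q\in\mathcal F}|3Q|\,\langle|f|\sigma\rangle_{3Q}\langle gw\rangle_{3Q}
\lesssim A\big([\sigma]_\infty^{1/p}+[w]_\infty^{1/p'}\big)\|f\|_{L^p(\sigma)} .
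$$
By duality, the same bound holds for $\|1_{Q_0}T_\natural(f\sigma1_{3Q_0})\|_{L^p(w)}$, uniformly in $Q_0$.

Finally, apply this to the cubes $Q_N=[-N,N)^d$, $N\ge1$. Each annulus in the definition of $T_\natural$ is bounded, so pointwise
$$
T_\natural(f\sigma)\le\liminf_{N\to\infty}1_{Q_N}T_\natural(f\sigma1_{3Q_N}).
$$
Fatou's lemma gives (3). $\blacksquare$
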